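# Viscous Bianchi universes with a cosmological constant: sharp thresholds for matter creation and isotropic collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study orthogonal Bianchi universes with a cosmological constant of either sign and a fluid $p=\zeta\varepsilon$, $0<\zeta<1$, whose shear and bulk viscosities at high density are $\eta=A\varepsilon^\alpha$ and $\xi=B\varepsilon^\beta$. In every class A type, including VIII and IX, almost every expanding universe of subcritical density begins with vanishing energy density if and only if $\max(\alpha,\beta)\ge\zeta/(1+\zeta)$. In all Bianchi types, every collapse isotropizes if $\lim_{\varepsilon\to\infty}(3\xi+4\eta)/\sqrt\varepsilon\ge\sqrt3(1-\zeta)$. Below this value, almost no class A collapse does. In types I–VIII the volume cannot oscillate, so the oscillatory modes reported earlier for type I are unphysical.

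## I. Introduction

Misner [1] proposed viscosity as a way of removing primordial anisotropy, and Murphy [2] showed that it can change the beginning of an isotropic universe. Belinskii and Khalatnikov [3] studied the Bianchi type I (BI) phase plane. They found solutions whose energy density tends to zero at the big bang, so that all the matter is produced by the gravitational field. Parnovskii [4] considered type II. Exact BI solutions were given in [5, 6], and Montani and Venanzi [7] found the same matter creation in a modified viscous theory.

Saha and Rikhvitsky [8] added a cosmological constant and classified the BI solutions with power-law viscosities, using critical points and numerical phase portraits. They reported perpetual expansion, collapse and singularity-free oscillations.

For contracting universes, Ganguly and Bruni [9] found numerically that a shear viscosity proportional to $\sqrt\varepsilon$ can isotropize type IX; see also [11]. Ganguly [10] obtained a sufficient condition for all Bianchi types, after replacing $\sqrt\varepsilon$ in the viscosity by the Hubble rate.

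These works do not decide whether matter creation is typical in types VIII and IX, where the past is expected to be oscillatory and no phase plane is available. Nor do they give a necessary and sufficient condition for isotropic collapse in those types with a density-dependent viscosity. Theorems 2 and 3 below address these two questions. To our knowledge they are new for curved models. Their BI cases are accessible to the methods of [3], and we claim no priority for those.

We use monotone quantities in the manner of Wald [12], and Misner's description of anisotropy as motion in a potential [13]. Phase-space volume was used by Brehm [14] to obtain almost-everywhere results for vacuum types VIII and IX. Here we combine a volume formula for the dissipative flow with the entropy balance and a virial inequality. No approximation by Kasner epochs is needed.

## II. Basic equations

### A. The gravitational field

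We set $8\pi G=1$ and keep the sign convention of [8], in which $\Lambda<0$ is the de Sitter sign. The fluid moves orthogonally to the homogeneous slices, so its world lines are geodesics. Let $\tau=a^3$ be the volume scale, $H=\dot a/a$, $\sigma^2=\frac12\sigma_{\mu\nu}\sigma^{\mu\nu}$, and $U=-\frac12\,{}^{(3)}R$.

In class A (types I, II, VI$_0$, VII$_0$, VIII, IX) the metric can be taken diagonal [15]:

$$
g=dt^2-a^2\sum_i e^{2x_i}(\omega^i)^2,\qquad x_1+x_2+x_3=0 .
$$

Here $d\omega^1=-n_1\,\omega^2\wedge\omega^3$ and cyclically, with $n_i\in\{0,\pm1\}$. Writing $y_i=n_ie^{2x_i}$, we have

$$
\sigma^2=\tfrac12|\dot x|^2,\qquad U=\frac{V(x)}{a^2},\qquad 4V=\sum_iy_i^2-2\sum_{i<j}y_iy_j .
$$

The gradient $\nabla V$ is taken within the plane $\sum x_i=0$.

In types I–VIII one has $U\ge0$, and in type IX one has $V\ge-3/4$ [12]. Put $c_0=3/4$ in type IX and $c_0=0$ otherwise, so that $\tilde U=U+c_0/a^2\ge0$.

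**Lemma 1.** In each class A type there is a vector field $X(x)$, bounded together with its first derivatives, such that $X\cdot\nabla V\ge\frac23V$.

*Proof.* With $Y=\sum y_i$, the components of $\nabla V$ are $y_i(2y_i-Y)-4V/3$. In type I take $X=0$.

In types II, VII$_0$ and IX we may assume all $y_i\ge0$. Take $X_i=y_i/Y$. The inequality is homogeneous in $y$, so set $Y=1$ and $Q=\sum y_i^2$. Then $4V=2Q-1$, and $\sum y_i^3\ge Q^2$ by the Cauchy–Schwarz inequality. Hence

$$
X\cdot\nabla V\ge(2Q-1)(Q-\tfrac13)=\tfrac23V+2(Q-\tfrac12)^2 .
$$

In types VI$_0$ and VIII we may assume $y_1=-w<0$, $y_2>0$, $y_3\ge0$. Put $u=y_2+y_3$ and $\Delta=y_2-y_3$, so that $4V=w^2+2wu+\Delta^2$. For $X=(1,\Delta/2u,-\Delta/2u)$,

$$
X\cdot\nabla V=w^2+wu+\frac{\Delta^2(u+w)}{2u}-\frac43V\ge\frac23w^2+\frac13wu+\frac16\Delta^2\ge\frac23V .
$$

Both $y_i/Y$ and $\Delta/u$ have bounded $x$-derivatives. ∎

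### B. Viscous fluid

The fluid has isotropic pressure $\zeta\varepsilon-3\xi H$ and anisotropic stress $-2\eta\sigma_{ij}$. We assume $0<\zeta<1$ and put $\gamma=1+\zeta$.

The viscosities are nonnegative functions of $\varepsilon$, continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. We require $\mu=3\xi+4\eta>0$ for $\varepsilon>0$, and

$$
\eta=A\varepsilon^\alpha,\qquad \xi=B\varepsilon^\beta\qquad\text{for large }\varepsilon,\qquad \alpha,\beta\ge0. \tag{2.1}
$$

If a coefficient vanishes, its exponent is set to zero. This includes the pure power laws of [8]. The results depend on

$$
\nu=\max(\alpha,\beta),\qquad \nu_c=\frac{\zeta}{1+\zeta},\qquad m=\lim_{\varepsilon\to\infty}\frac{\mu}{\sqrt\varepsilon}\in[0,\infty],\qquad m_c=\sqrt3\,(1-\zeta).
$$

### C. Field equations and monotone quantities

Put $W=\sigma^2+U$ and $\tilde W=\sigma^2+\tilde U$. In every Bianchi type the Gauss, Raychaudhuri and energy equations read

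$$
3H^2+\Lambda=\varepsilon+W, \tag{2.2}
$$

$$
\begin{aligned}
\dot H&=\tfrac12(3\xi H-\gamma\varepsilon)-\sigma^2-\tfrac13U\\
&=-H^2-\tfrac23\sigma^2-\tfrac16(1+3\zeta)\varepsilon+\tfrac32\xi H-\tfrac13\Lambda,
\end{aligned}\tag{2.3}
$$

$$
\dot\varepsilon=3H(3\xi H-\gamma\varepsilon)+4\eta\sigma^2 . \tag{2.4}
$$

For $U=0$ this is the system of [8]. In class A it is completed by

$$
\ddot x+(3H+2\eta)\dot x=-a^{-2}\nabla V . \tag{2.5}
$$

"Almost every" and "null" refer to Lebesgue measure on the class A data $(a,H,x,\dot x)$, with $\varepsilon>0$ determined by (2.2).

Solutions are taken on their maximal interval $(t_-,t_+)$ with $\varepsilon>0$. A solution continues past a finite time if $H$ and $\sigma$ stay bounded and $\varepsilon$ stays in a compact subset of $(0,\infty)$. Indeed, the spatial metric then stays bounded and nondegenerate.

Define the comoving entropy $S=\tau\varepsilon^{1/\gamma}$ and the quantity $G=\tau(\varepsilon+\tilde W)^{1/2}$. Differentiating (2.2) gives $\dot W=-6H\sigma^2-2HU-4\eta\sigma^2$. The same identity holds for $\tilde W$, with $\tilde U$ in place of $U$. Consequently

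$$
\frac{d}{dt}(a^2W)=-4(H+\eta)a^2\sigma^2, \tag{2.6}
$$

$$
\dot S=\frac{S}{\gamma\varepsilon}\,(9\xi H^2+4\eta\sigma^2)\ge0, \tag{2.7}
$$

$$
\frac{d}{dt}G^2=\tau^2H\,[\,3(1-\zeta)\varepsilon+4\tilde U+9\xi H\,]. \tag{2.8}
$$

We call data *subcritical* if $W>0$, that is, $\varepsilon-\Lambda<3H^2$. In types I–VIII we have $|\dot W|\le(6|H|+4\eta)W$. Thus in these types either $W>0$ at all times, or $W\equiv0$ and the solution is a flat Friedmann universe.

### D. Equation for the phase-space volume

Where $H\ne0$ we use the time $s=-\ln a$, which increases as the volume decreases. A subscript $s$ denotes differentiation. Put

$$
\Omega=\frac{\varepsilon}{3H^2},\qquad \Sigma=\frac{\sigma}{\sqrt3|H|},\qquad K=\frac{U}{3H^2},\qquad k=\frac{2\eta}{H},\qquad b=\frac{3\xi}{H},
$$

$$
P_\xi=\frac{9\xi H}{\varepsilon},\qquad P_\eta=\frac{12\eta H\Sigma^2}{\varepsilon},\qquad P=P_\xi+P_\eta .
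$$

These satisfy

$$
(\ln\varepsilon)_s=3\gamma-P,\qquad b=\Omega P_\xi,\qquad 2k\Sigma^2=\Omega P_\eta . \tag{2.9}
$$

In class A take $x$, $q=\tau\dot x$ and $z=\ln(\varepsilon\tau^\gamma)$ as coordinates at fixed $s$. Once its sign is fixed, $H$ is a function of $(s,x,q,z)$ by (2.2). The equations become

$$
x_s=-6\tau\,\partial_qH,\qquad q_s=6\tau\,\partial_xH+kq,\qquad z_s=-P . \tag{2.10}
$$

The Hamiltonian terms have zero divergence. Since $q\cdot\partial_qH=H\Sigma^2$ and $\partial_zH=H\Omega/2$, in the range (2.1) we have

$$
\operatorname{div}_q(kq)=2k-k\Sigma^2,\qquad
-\partial_zP=(1-\beta-\tfrac12\Omega)P_\xi+(1-\alpha+\tfrac12\Omega)P_\eta .
$$

Let $J(s)$ be the Jacobian of the flow from a fixed $s_0$ to $s$. Liouville's formula and (2.9) give, in that range,

$$
(\ln J)_s=2k+(1-\beta-\tfrac12\Omega)P_\xi+(1-\alpha)P_\eta . \tag{2.11}
$$

**Lemma 2.** Consider class A solutions along which $H\neq0$, $s\to\infty$ and $x=O(s)$. Those satisfying either of the following conditions form a null set.

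(i) $z=O(s)$ and $\limsup s^{-1}\ln|q|^2<\liminf s^{-1}\ln J$.

(ii) $z$ is bounded above, $q=o(1/s)$, and $\liminf e^{\theta z}J>0$ for a fixed $\theta>0$.

*Proof.* By Fubini's theorem it suffices to work on a section $s=s_0$, with $s_0$ rational and the sign of $H$ fixed. The flow is injective, so the measure of a Borel set is the integral of $1/J$ over its image at time $s$.

In case (i) the data are covered by countably many Borel sets on which

$$
|x|,|z|\le Ms,\qquad |q|^2\le e^{\lambda_1s},\qquad J\ge e^{\lambda_2s}\qquad\text{for all }s\ge M,
$$

with $M$ an integer and $\lambda_1<\lambda_2$ rational. The measure of each such set is $O(s^3e^{(\lambda_1-\lambda_2)s})$ as $s\to\infty$, hence zero.

In case (ii) they are covered by countably many subsets $E$ on which $|x|\le Ms$, $z\le M$ and $1/J\le Me^{\theta z}$ for all $s\ge M$. Given $\delta>0$, the set $E$ is the increasing union of the sets $E_N$ on which $|q|\le\delta/s$ for all $s\ge N$. Since $x$ and $q$ are two-dimensional,

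$$
|E_N|\le\pi^2M^3\theta^{-1}e^{\theta M}\delta^2 .
$$

Let $N\to\infty$ and then $\delta\to0$. ∎

## III. Qualitative analysis and special solutions

Below, $c$ and $C$ are positive constants, which may depend on the solution unless stated otherwise.

### A. General properties

**Theorem 1.**

(a) In types I–VIII, if $H(t_0)\le0$, then $H<0$ for $t>t_0$ and $t_+<\infty$. In particular, $\tau$ has no local minimum.

(b) In any type, suppose $H>0$ and $W>0$ at $t_0$. Then $H\ge c/a$ and $W\ge c/a^2$ on $(t_-,t_0]$, and $t_->-\infty$.

*Proof.* (a) While $H\le0$, the density is nondecreasing. By (2.2) and (2.3),

$$
-\dot H\ge\tfrac12\gamma\varepsilon+\tfrac13W\ge\max\{\tfrac12\gamma\varepsilon(t_0),\,H^2+\tfrac13\Lambda\}.
$$

So $H$ decreases strictly. If $t_+$ were infinite, the first bound would give $H\to-\infty$, and the second would then force blow-up in finite time.

(b) Go backward from $t_0$. While $H>0$, equation (2.6) gives $W\ge c/a^2$. If $\Lambda\le0$, or once $W\ge2\Lambda$, we have $3H^2\ge W/2$.

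If $\Lambda>0$, there may first be a stage with $W\le2\Lambda$. During it $a$ is bounded below, so $\varepsilon$ and $\xi$ are bounded above by (2.7). The inequality $\dot H\le\frac32\xi H-\frac13\Lambda$ then keeps $H$ away from zero toward the past. Thus $\dot a\ge c$ throughout, and the age is finite. ∎

Every solution of types I–VIII other than a flat Friedmann one is therefore timelike geodesically incomplete. The proof also works for $\zeta=1$.

Theorem 1 excludes the oscillatory modes of [8]. The power-law oscillations found there turn about the point $(H,\varepsilon)=(0,2\Lambda/(1-\zeta))$ with $\Lambda>0$. At this point (2.2) gives

$$
\sigma^2=-\Lambda\,\frac{1+\zeta}{1-\zeta}<0 .
$$

These orbits solve the reduced equations, but they lie in the region that [8] itself identifies as prohibited, and they correspond to no real metric. The other oscillatory examples in [8] assume $\xi H=\text{const}$ or $\eta\propto-H$, which makes a viscosity negative during contraction or expansion.

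### B. Perpetual expansion

The following elementary statement completes the list of possible futures.

**Proposition.** In types I–VIII let $\xi=B\varepsilon^\beta$ for all $\varepsilon$. Suppose that $F=\sqrt3\,\xi\sqrt{\varepsilon-\Lambda}-\gamma\varepsilon$ does not vanish identically. If $H>0$ up to $t_+$, then one of the following holds:

- $H\to\infty$ and $\varepsilon\to\infty$;
- $W\to0$, and $\varepsilon$ tends to a zero of $F$ or, for $\Lambda\le0$, to $0$.

If $\Lambda>0$, $\beta<1/2$ and

$$
B<B_c=\frac{\gamma}{\sqrt3}\,[2(1-\beta)]^{1-\beta}\Big(\frac{\Lambda}{1-2\beta}\Big)^{1/2-\beta},
$$

then every solution collapses.

*Proof.* By (2.6), $W\le C/a^2$. If $a$ is bounded, then $\varepsilon$ has a limit in $(0,\infty]$ by (2.7).

If $a\to\infty$, then $d\varepsilon/d\ln a=3F(\varepsilon)+o(1)$, uniformly on compact subsets of $\varepsilon>\max(0,\Lambda)$. A level with $F\neq0$ can eventually be crossed in one direction only, and the zeros of $F$ are isolated. So $\varepsilon$ converges to a zero of $F$, to $\max(0,\Lambda)$, or to $\infty$.

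It remains to exclude a finite limit with $a$ bounded, and the limit $\varepsilon=\Lambda>0$. In both cases $t_+=\infty$ and $H\to0$. In the first case this is because $H$ is integrable and $\dot H$ is bounded. Then (2.3) gives $\limsup\dot H<0$, contradicting $H>0$.

Finally, $B_c$ is the minimum of $\gamma\varepsilon^{1-\beta}/\sqrt{3(\varepsilon-\Lambda)}$ over $\varepsilon>\Lambda$, so $F<0$ when $B<B_c$. For $\beta<1/2$, equation (2.3) gives $\dot H<0$ at large $\varepsilon$, which excludes $H\to\infty$. Hence $H\le0$ at some time, and Theorem 1(a) applies. ∎

Growing oscillations were reported in [8] for $\zeta=0.333$, $\beta=0.05$, $\Lambda=0.317$, $B=0.667$. Here $B_c\approx0.89$, so every physical solution with these parameters collapses.

### C. The beginning of the universe

Suppose $H>0$ near $t_-$. We call the beginning *cold* if $\varepsilon\to0$ as $t\to t_-$, and *hot* if $\varepsilon\to\infty$.

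**Theorem 2.** Fix a class A type and any $\Lambda$. Let $\mathcal D$ be the set of data with $H>0$ and $W>0$.

(a) Every solution with data in $\mathcal D$ is either cold or hot.

(b) If $\nu<\nu_c$, a nonempty open subset of $\mathcal D$ gives hot solutions, with $\varepsilon\tau^\gamma$ tending to a positive limit.

(c) If $\nu\ge\nu_c$, almost every solution with data in $\mathcal D$ is cold. In type I all of them are.

(d) In type IX with $\beta<1/2$, the hot solutions with $W\le0$ near $t_-$ form a null set.

We first record some bounds for a solution with data in $\mathcal D$ along which $s\to\infty$. By Theorem 1(b), $H$ and $W$ tend to infinity, and $c_0/a^2\le CW\le CH^2$. So for large $s$,

$$
\Omega\le1,\qquad \Sigma+|K|\le C,\qquad c\,\tau H\le G\le C\tau H,\qquad P\ge c\,\frac{\mu}{\varepsilon}\,H\Sigma^2 . \tag{3.1}
$$

Moreover $k,b,P_\xi,P_\eta\ge0$. The quantities $S$ and $G$ are nonincreasing in $s$, and $W$ is increasing.

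The next lemma says that curvature cannot dominate for a fixed interval of $s$ without producing shear.

**Lemma 3.** Along such a solution, for each $\ell>0$ there is $c>0$ such that

$$
\int_I[\,\Omega+(1+k+b)\Sigma\,]\,ds\ge c
$$

for every interval $I$ of length $\ell$ at sufficiently large $s$.

*Proof.* Put $v=\dot x/H$, so that $|v|=\sqrt6\,\Sigma$. By (2.5),

$$
x_s=-v,\qquad v_s=\Big(3+k+\frac{\dot H}{H^2}\Big)v+\frac{\nabla V}{a^2H^2}.
$$

Equations (2.3) and (3.1) give $|\dot H|/H^2\le C(1+b)$. By (2.2), $K\ge\frac12-\Omega-\Sigma^2$ for large $s$. Lemma 1 therefore yields

$$
(X\cdot v)_s\ge2K-C(1+k+b)\Sigma\ge1-C[\,\Omega+(1+k+b)\Sigma\,].
$$

Multiply by a fixed smooth nonnegative function of integral one, translated to have support in $I$, and integrate. After integration by parts, the left side is at most $C\int_I\Sigma\,ds$. ∎

*Proof of Theorem 2(a).* Suppose $s$ stays bounded as $t\to t_-$. Monotonicity of $G$ bounds $H$ and $\sigma$, and monotonicity of $S$ gives $\varepsilon$ a finite limit. Since $t_-$ is finite and the solution is maximal, this limit is zero.

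Now suppose that $s\to\infty$ and that $\varepsilon$ tends to neither $0$ nor $\infty$. Then either it has a finite positive limit, or it crosses some interval $[\varepsilon',\varepsilon'']\subset(0,\infty)$ upward infinitely often. By (2.9), each such crossing takes an $s$-time of at least $\ln(\varepsilon''/\varepsilon')/(3\gamma)$.

In both cases there are intervals $I_n$ of fixed length, tending to infinity, on which $\varepsilon$ stays in one compact subset of $(0,\infty)$. On them $\Omega,k,b\to0$ uniformly, because $H\to\infty$. By (2.9), $\int_{I_n}P\,ds$ is bounded, so (3.1) gives $\int_{I_n}\Sigma^2ds\to0$. This contradicts Lemma 3.

*Proof of (b).* Take data with $1<a_0<2$, $2|\Lambda|+1<W_0<\varepsilon_0$, and $\varepsilon_0$ large. They form a nonempty open set. The constants in this part are independent of the data.

By (2.6), throughout the past $\tilde W\le2W$ and

$$
\varepsilon+\tfrac12W\le3H^2\le\varepsilon+\tfrac32W .
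$$

Hence $\Sigma\le2$ and $\tau H\le G\le G_0\le C\sqrt{\varepsilon_0}$. As long as $S\ge S_0/2$, we have $\varepsilon\ge2^{-\gamma}\varepsilon_0e^{3\gamma(s-s_0)}$, so (2.1) applies and

$$
-S_s=\gamma^{-1}\tau H(9\xi+12\eta\Sigma^2)\,\varepsilon^{-\nu_c}\le C\sqrt{\varepsilon_0}\,e^{-3\gamma(\nu_c-\nu)(s-s_0)} . \tag{3.2}
$$

The total decrease of $S$ is at most $C\sqrt{\varepsilon_0}$. Since $S_0\ge\varepsilon_0^{1/\gamma}$ and $\gamma<2$, this is less than $S_0/2$ for large $\varepsilon_0$. So $S\ge S_0/2$ throughout the past, and the solution is hot by (a).

*Proof of (c).* By (a), it suffices to show that the hot solutions form a null set. Along a hot solution $s\to\infty$, and (2.1) holds for large $s$. The variable $z$ is nonincreasing and eventually exceeds $-3\gamma s$. Together with (3.1), this gives

$$
x=O(s),\qquad z=O(s),\qquad \int^sP=O(s). \tag{3.3}
$$

Since $\Omega\le1$, we have $P_\xi\ge3\sqrt3B\varepsilon^{\beta-1/2}$. For $\beta>1/2$ this contradicts (3.3), so there are no hot solutions. Assume from now on that $\beta\le1/2$.

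*Step 1: decay of $q$.* Equation (2.8) gives $(G^2)_s\le-3(1-\zeta)(G^2-\tau^2\sigma^2)$, and hence

$$
G_s\le-cG+CG\Sigma^2 . \tag{3.4}
$$

The equality in (3.2), with $\nu\ge\nu_c$, gives $-S_s\ge cG\Sigma^2$. As $S$ is positive, $\int^\infty G\Sigma^2ds<\infty$. By (3.4), $\int^\infty G\,ds<\infty$. Since $G$ is monotone,

$$
|q|\le\sqrt2\,G=o(1/s).
$$

In type I we have $q\neq0$ and $q_s=kq$, so $|q|$ cannot decrease. This proves the assertion for type I.

*Step 2: the case $\nu<1/2$.* Put $\theta=\frac12-\nu$. By (2.11) and $\Omega\le1$,

$$
(\ln J)_s\ge\theta P=-\theta z_s .
$$

So $e^{\theta z}J$ is eventually nondecreasing, and Lemma 2(ii) applies. This covers the borderline $\nu=\nu_c$.

*Step 3: exponential decay for $\nu\ge1/2$.* Put $\nu_1=\min(\nu,1)$ and $\delta=3(\gamma\nu_1-\zeta)>0$. From $1\le\varepsilon\le C\tau^{-\gamma}$ and (3.1),

$$
P\ge c\,\varepsilon^{\nu_1-1}H\Sigma^2\ge c\,e^{\delta s}G\Sigma^2 .
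$$

By (3.3), $e^{\lambda s}G\Sigma^2$ is integrable for every $\lambda<\delta$. For small $\lambda>0$, inequality (3.4) gives $(e^{\lambda s}G)_s\le Ce^{\lambda s}G\Sigma^2$. Thus $|q|\le Ce^{-\lambda s}$.

By Lemma 2(i), it remains to prove $\liminf s^{-1}\ln J\ge0$. For $\alpha\le1$ this is immediate, since every term in (2.11) is nonnegative.

*Step 4: the case $\alpha>1$.* We claim that

$$
\int_n^{n+2}(k+P)\,ds\to\infty\qquad(n\to\infty). \tag{3.5}
$$

Otherwise these integrals are bounded along a subsequence. Then $k\le C$ at some point of $[n,n+1]$. At these points $\varepsilon\le CH$, so $\varepsilon/W\to0$ by (2.2). Since $(\ln(\varepsilon/W))_s\le3\gamma$, it follows that $\Omega\to0$ uniformly on $[n+1,n+2]$. By (2.9) and (3.1),

$$
b\le\Omega P,\qquad \Sigma^2\le CP/H,\qquad k\Sigma=(k\Omega P_\eta/2)^{1/2}\le\sqrt\Omega\,(k+P).
$$

The integral in Lemma 3 over $[n+1,n+2]$ therefore tends to zero. This contradiction proves (3.5).

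Now (3.3) and (3.5) give $s^{-1}\int^sk\to\infty$. Since $(\ln J)_s\ge2k-(\alpha-1)P$, we obtain $s^{-1}\ln J\to\infty$.

*Proof of (d).* Again $s\to\infty$, $z=O(s)$ and $\int^sP=O(s)$. The condition $W\le0$ gives $\sigma^2\le3/(4a^2)$, so $|q|\le Ce^{-2s}$. It also gives $H\le C\sqrt\varepsilon$. Hence $\ln H\le Cs$ and, because $\beta<1/2$, $P_\xi\to0$. By (2.3),

$$
(\ln H)_s=1+2\Sigma^2+\Omega\Big[\frac{1+3\zeta-P_\xi}{2}+\frac{\Lambda}{\varepsilon}\Big].
$$

It follows that $\int^s(\Sigma^2+\Omega)=O(s)$. Thus $x=O(s)$ and $\int^s\Omega P_\xi=o(s)$.

For $\alpha\le1$, equation (2.11) now gives $\liminf s^{-1}\ln J\ge0$. For $\alpha>1$ the same holds, because $k\ge c\varepsilon^{\alpha-1/2}\to\infty$. Lemma 2(i) applies. ∎

If $\mu=O(\varepsilon)$ at low density, as assumed in [3], then $P$ is bounded on bounded $s$-intervals. A cold beginning then occurs at $\tau=0$, with $H\to\infty$. For other low-density laws the density may reach zero at positive volume.

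### D. Collapse

By a *collapse* we mean a solution with $t_+<\infty$ and $H<0$ near $t_+$. In types I–VIII, Theorem 1 shows that this includes every solution that ever stops expanding. All limits below are as $t\to t_+$.

**Theorem 3.** Let $\Lambda$ and the Bianchi type be arbitrary.

(a) In every collapse, $\varepsilon\to\infty$ and $\liminf\Omega\ge\min(1,m^2/m_c^2)$.

(b) If $m\ge m_c$, every collapse isotropizes: $\Omega\to1$ and $\Sigma,K\to0$. In class A the normalized structure functions $y_i/(aH)$ also tend to zero, and $x$ converges if $m>m_c$.

(c) If $m<m_c$, the collapses with $\Omega\to1$ form a null set in each class A type. Every anisotropic BI collapse has $\Omega\to m^2/m_c^2$.

*Proof.* During contraction $\varepsilon$ increases, and

$$
\frac{d}{dt}(\tau^2\tilde W)=4\tau^2(H\tilde U-\eta\sigma^2)\le0 .
$$

If $a\to0$, then (2.7) gives $\varepsilon\ge ca^{-3\gamma}$. If $a$ has a positive limit, then $\tilde W$ is bounded, and maximality forces $\varepsilon\to\infty$. In both cases $(|\Lambda|+c_0/a^2)/\varepsilon\to0$. With $r=\tilde W/\varepsilon\ge0$, the constraint becomes

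$$
3H^2=\varepsilon(1+r)(1+o(1)). \tag{3.6}
$$

If $a$ has a positive limit, then $r\to0$ and $\sigma$ is bounded, so all assertions of (a) and (b) hold. This case requires $m=\infty$, since otherwise (2.9) bounds $(\ln\varepsilon)_s$. We may therefore assume $s\to\infty$.

The equations for $\tilde W$ and $\varepsilon$ give

$$
r_s=\frac{\sigma^2}{\varepsilon}\Big[3(1-\zeta)-\frac{4\eta(1+r)}{|H|}-|P_\xi|\Big]-\frac{\tilde U}{\varepsilon}\,\big[1+3\zeta+|P_\xi|\big]. \tag{3.7}
$$

By (3.6), the first bracket equals

$$
\sqrt3\,\Big[m_c-(1+o(1))\,\frac{\mu}{\sqrt\varepsilon}\,\sqrt{1+r}\Big]. \tag{3.8}
$$

(a) For $m=0$ there is nothing more to prove. For $m>0$ put $r_*=\max(0,m_c^2/m^2-1)$ and fix $\delta>0$. At large $s$, (3.7) and (3.8) give $r_s\le-cr$ whenever $r\ge r_*+\delta$. Hence $\limsup r\le r_*$, and (3.6) gives the bound on $\Omega$.

(b) Here $r_*=0$, so $\Omega\to1$ and $\Sigma,K\to0$. In class A, (2.3) gives, for $n_i\ne0$,

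$$
\Big(\ln\Big|\frac{y_i}{aH}\Big|\Big)_s\le C\Sigma-\tfrac12(1+3\zeta)\Omega+o(1).
$$

The right side has a negative limit, so $y_i/(aH)\to0$. If $m>m_c$, then $r_s\le-cr$ for all large $s$. Thus $|x_s|\le C\sqrt r$ is integrable.

(c) In type I, $\tilde U=0$ and $r>0$. Set $r_*=\infty$ if $m=0$. For each $r_1<r_*$ we eventually have $r_s\ge cr$ whenever $r\le r_1$. Together with (a), this gives $r\to r_*$.

Now take any class A collapse with $\Omega\to1$. Then $r,\Sigma,K\to0$. Also $k\to-k_0$ and $b\to-b_0$, where

$$
k_0=2\sqrt3\lim\frac{\eta}{\sqrt\varepsilon},\qquad b_0=3\sqrt3\lim\frac{\xi}{\sqrt\varepsilon},\qquad b_0+2k_0=\sqrt3\,m<3(1-\zeta).
$$

By (2.9), $P_\eta\to0$ and $P_\xi\to-b_0$, so $x$ and $z$ are $O(s)$. Either $\beta=1/2$ or $b_0=0$, and in both cases (2.11) gives $(\ln J)_s\to-2k_0$.

By (2.3), $(\ln\tau^2H^2)_s\to b_0-3(1-\zeta)$. Since $|q|^2=6\tau^2H^2\Sigma^2$,

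$$
\limsup s^{-1}\ln|q|^2\le b_0-3(1-\zeta)<-2k_0 .
$$

Lemma 2(i) completes the proof. ∎

### E. Exact solutions

Two self-similar solutions with $\Lambda=0$ illustrate the sharpness of the statements.

*1. Anisotropic collapse.* Let $\eta=A\sqrt\varepsilon$, $\xi=B\sqrt\varepsilon$ and $0<m=3B+4A<m_c$. In type I, equations (2.2)–(2.5) are solved by

$$
H=-\frac{1}{\lambda(t_+-t)},\qquad \lambda=3-2\sqrt3A\frac{m}{m_c},\qquad \Omega=1-\Sigma^2=\frac{m^2}{m_c^2},
$$

with $\dot x$ in any fixed direction. The bound in Theorem 3(a) is attained at all times.

*2. An exceptional hot beginning.* Take type II with $n=(1,0,0)$, $\xi=0$ and $\eta=A\sqrt\varepsilon$. Thus $\nu=1/2>\nu_c$. For constant $\Sigma$ put

$$
H=\frac1{(1+4\Sigma)t},\qquad \dot x=\Sigma H\,(-2,1,1).
$$

Then $U\propto t^{-2}$, and (2.3) and (2.5) reduce to

$$
\Omega=\frac{4\Sigma(2-\Sigma)}{1+3\zeta},\qquad K=\frac{\Sigma(2-4\Sigma+k)}4,\qquad k=2A\sqrt{3\Omega}.
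$$

The constraint becomes $\Omega+\Sigma(2+k)/4=1$. Its left side vanishes at $\Sigma=0$ and exceeds $1$ at $\Sigma=1/2$. So there is a root in $(0,1/2)$. At this root $K>0$, which fixes the additive constant in $x_1$. Equation (2.4) follows from the others.

This viscous version of the Collins–Stewart solution [16] has $W>0$ and $\varepsilon\propto t^{-2}$. Hence "almost every" in Theorem 2(c) cannot in general be replaced by "every".

## IV. Conclusion

The beginning and the collapse of a viscous Bianchi universe are each governed by a sharp threshold. Neither threshold depends on $\Lambda$ or on the low-density viscosity.

Belinskii–Khalatnikov matter creation occurs for almost all expanding subcritical class A data exactly when $3\xi+4\eta$ grows at least as fast as the temperature $T\propto\varepsilon^{\zeta/(1+\zeta)}$. Collapse always isotropizes when $m\ge\sqrt3(1-\zeta)$, and in class A it almost never does otherwise. For radiation the thresholds are $\nu_c=1/4$ and $m_c=2/\sqrt3$. Of the regimes reported in [8], perpetual expansion and collapse remain, while oscillations are excluded in all of types I–VIII.

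Theorem 2 does not cover class B, or type IX solutions with $\beta\ge1/2$ that are never subcritical during their initial expansion. The threshold theorems also exclude stiff matter, $\zeta=1$. All results concern the first-order fluid model of [3, 8], which is acausal and unstable under general perturbations [17]. We make no claim about causal theories.
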